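\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\ord}{ord}

\title{On the Endomorphisms of Simple Quantum Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a quantum analogue of the Dixmier conjecture for a large class of algebras lying between a quantum affine space and its quantum torus. In particular, when $q$ is not a root of unity, every endomorphism of every simple quotient of $U_q^+(\mathfrak g)$, or of any uniparameter quantum nilpotent algebra, is an automorphism. This answers a question of Launois and Oppong. We also settle the Dixmier problem of Kitchin and Launois for tensor products of quantum generalized Weyl algebras, and extend their tameness theorem to arbitrary defining polynomials and parameters.
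\end{abstract}

\section{Introduction}

Let $\Bbbk$ be a field. Dixmier \cite{Dixmier} asked whether, in characteristic zero, every endomorphism of a Weyl algebra is an automorphism. The question is stably equivalent to the Jacobian conjecture \cite{Tsuchimoto,BK}. Following Alp\"oge's recent counterexample to that conjecture, the answer is known to be negative for the $n^{\mathrm{th}}$ Weyl algebra when $n\geq 3$ (see \cite[Section 1.1]{KF} for an account).

The complex Weyl algebras are the simple quotients of the enveloping algebras of nilpotent Lie algebras. The simple quotients of the positive part $U_q^+(\mathfrak g)$ of a quantized enveloping algebra are therefore natural quantum analogues of them. Some of those arising from $\mathfrak g=\mathfrak{so}_5$ are \emph{quantum generalized Weyl algebras}. For $q\in\Bbbk^*$ and $0\neq a\in\Bbbk[h^{\pm1}]$, this is the algebra $A(a,q)$ generated by $h^{\pm1},x,y$ with the relations
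$$xh=qhx,\qquad yh=q^{-1}hy,\qquad yx=a(h),\qquad xy=a(qh).$$

Richard \cite{Richard} proved that every endomorphism of a simple quantum torus is an automorphism. For $q$ not a root of unity, Kitchin and Launois showed that every injective endomorphism of $A(a,q)$ is an automorphism \cite{KL1}, and then that every endomorphism of $A(h^d-1,q)^{\otimes n}$ is an automorphism \cite{KL2}. Tang \cite{Tang1} obtained the same conclusion for the simple localizations of the multiparameter quantized Weyl algebras, provided that the parameters $q_1,\ldots,q_n$ are multiplicatively independent. See \cite{Tang2} for a further family, and \cite{Huang} for Poisson analogues. Two problems have been raised in connection with these results.
\begin{description}
\item P1\,:~~(Kitchin and Launois \cite[Section 6]{KL2}.) Is every endomorphism of $A(a,q_1)\otimes\cdots\otimes A(a,q_n)$ an automorphism when the $q_i$ are multiplicatively independent, or are all equal and not roots of unity?
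\item P2\,:~~(Launois and Oppong \cite{LO2}.) Is every endomorphism of a simple quotient of a uniparameter quantum nilpotent algebra an automorphism?
\end{description}

The proofs in \cite{KL1,KL2} use the group of units to list all endomorphisms. In this article we solve both problems by a method which needs neither units nor such a list. It applies to an algebra $A$ with
\begin{equation}\label{sandwich}
\Bbbk_{\mathbf q}[x_1,\ldots,x_n]\subseteq A\subseteq T=\Bbbk_{\mathbf q}[x_1^{\pm1},\ldots,x_n^{\pm1}].
\end{equation}
We call such a quantum torus $T$ a \emph{chart} of $A$. The chart is \emph{admissible} if $T$ is simple and no closed linear half-space of $\R^n$ contains the exponents of all the monomials occurring in elements of $A$. Every chart of a simple algebra is admissible (Lemma \ref{charts}). We say that $A$ is \emph{of solvable type} if it has finitely many generators which commute up to scalars and terms of lower weight (Definition \ref{solv}). Our main result holds over any field.

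\begin{theorem}\label{main}
Let $A$ be an algebra with an admissible chart. Suppose that $A$ is of solvable type, or that $A$ is the intersection of its charts. Then every injective endomorphism of $A$ is an automorphism.
\end{theorem}

The first consequence answers P2, and covers the torsion-free multiparameter case as well. It includes, for instance, the quantum second Weyl algebras obtained from $U_q^+(G_2)$ in \cite{LO1}.

\begin{theorem}\label{qna}
Every endomorphism of a simple quotient of a torsion-free quantum nilpotent algebra is an automorphism. In particular, this holds for every simple quotient of $U_q^+(\mathfrak g)$, where $\mathfrak g$ is any finite-dimensional complex simple Lie algebra and $q\in\Bbbk^*$ is not a root of unity.
\end{theorem}

The second consequence settles P1, with no condition relating the $q_i$ to one another. The case $a_i=h^d-1$, $q_i=q$ is the Dixmier analogue of \cite{KL2}. The coprimality condition is already needed when $n=1$ \cite{KL1}.

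\begin{theorem}\label{gwa}
Let $A=A(a_1,q_1)\otimes\cdots\otimes A(a_n,q_n)$, where no $q_i$ is a root of unity. Then every injective endomorphism of $A$ is an automorphism. If $a_i(h)$ and $a_i(q_ih)$ are coprime for all $i$, then every endomorphism of $A$ is an automorphism. When $\Bbbk$ is algebraically closed, this condition is also necessary.
\end{theorem}

Theorem \ref{main} also removes the independence hypothesis from Tang's theorem (Proposition \ref{higher}), and applies to quantum upper cluster algebras (Proposition \ref{cluster}). Finally, a separate and elementary argument extends the quantum tame generators theorem of \cite{KL2}. The notion of qwa-tameness is recalled in Section \ref{sectame}.

\begin{theorem}\label{tame}
Let $q_1,\ldots,q_n\in\Bbbk^*$ be arbitrary, and suppose that no $a_i$ is a unit of $\Bbbk[h^{\pm1}]$. Then every automorphism of $A(a_1,q_1)\otimes\cdots\otimes A(a_n,q_n)$ is qwa-tame.
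\end{theorem}

To prove Theorem \ref{main} we attach a piecewise linear map of $\R^n$ to an endomorphism, and use the convexity of Newton polytopes to show that this map has degree one. It follows that the endomorphism becomes birational after reduction to a finite field. On the centre it then preserves a Haar measure and maps a set of finite measure into itself, which forces its inverse to be regular.

Several of the tools have earlier sources. Passing to the centre after reduction is the method of \cite{Tsuchimoto,BK}, used for quantized Weyl algebras by Backelin \cite{Backelin}. Leading monomials were used for quantum division rings by Artamonov \cite{Artamonov}. Testing piecewise linear maps in codimension two goes back at least to Kuhn and L\"owen \cite{KuhnLowen}, and the use of measures over local fields to study birational maps is modelled on Batyrev \cite{Batyrev}. Algebras of the form (\ref{sandwich}) appear in the work of Goodearl and Yakimov \cite{GY}. At roots of unity, their endomorphisms fixing a large subalgebra are studied in \cite{WY}.

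\section{Preliminaries}

Homomorphisms are unital and $\Bbbk$-linear, and $0\in\N$. Let $T$ be the quantum torus with relations $x_ix_j=q_{ij}x_jx_i$, and let $D=\Frac T$ be its division ring of fractions. Put $M=\Z^n$, with standard basis $e_1,\ldots,e_n$, and write $x^u=x_1^{u_1}\cdots x_n^{u_n}$ for $u\in M$. Then $x^ux^{u'}=\chi(u,u')x^{u'}x^u$ for an alternating bicharacter $\chi$. The centre of $T$ is spanned by the $x^u$ with $u$ in the radical of $\chi$, and $T$ is simple if and only if this radical is zero \cite[Proposition 1.3]{MP}.

Let $\mathcal W$ be the set of alternating forms $\epsilon\circ\chi$, where $\epsilon:\Bbbk^*\to\Q$ is a group homomorphism. If $u\in M$ lies in the radical of every $\omega\in\mathcal W$, then all $\chi(u,e_j)$ are roots of unity, so a positive multiple of $u$ lies in the radical of $\chi$. Thus, when $T$ is simple, the forms in $\mathcal W$ have zero common radical over $\Q$, and hence over $\R$ and $\mathbb C$.

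Let $V=\R^n$ be the dual of $M_\R=M\otimes\R$. For $v\in V$ and $b\in T$ we set
$$\deg_v b=\max\{\langle v,u\rangle : u\in\Supp b\},$$
where $\Supp b$ is the set of exponents occurring in $b$, and $\deg_v0=-\infty$. This degree is additive on products, so it extends to $D$. For $0\neq b\in T$ it is a convex function of $v$. We call $v$ \emph{generic} if its coordinates are linearly independent over $\Q$.

Let $T'$ be a second quantum torus, with data $M',\chi',V'$. Suppose that $X_1,\ldots,X_n\in T'$ are nonzero and satisfy $X_iX_j=q_{ij}X_jX_i$. Define
\begin{equation}\label{deff}
f:V'\to V,\qquad f(v)=(\deg_vX_1,\ldots,\deg_vX_n).
\end{equation}
The hyperplanes $(u-u')^\perp$, for $u\neq u'$ in the support of the same $X_i$, divide $V'$ into open \emph{chambers}. On a chamber $\tau$ each $X_i$ has a single leading monomial, whose exponent we denote by $g_\tau e_i$. This defines a linear map $g_\tau:M\to M'$, and $f$ agrees with its transpose $g_\tau^{t}$ on the closure of $\tau$.

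\begin{lemma}\label{degree}
Suppose that $T$ is simple. Then $\chi'(g_\tau u,g_\tau u')=\chi(u,u')$ and each $g_\tau$ is injective. The assignment $x_i\mapsto X_i$ extends to an embedding $\psi:D\to\Frac T'$, and
\begin{equation}\label{degf}
\deg_v\psi(b)=\deg_{f(v)}b\qquad(v\in V',\ b\in D).
\end{equation}
\end{lemma}

\begin{proof}
The leading monomials of the $X_i$ satisfy the same relations as the $X_i$. This gives the first claim, and shows that $\ker g_\tau$ lies in the radical of $\chi$. For generic $v$ the numbers $\deg_vX^u=\langle f(v),u\rangle$ are therefore distinct. Hence $\psi$ is injective on the quantum affine space and satisfies (\ref{degf}) there for generic $v$. Continuity in $v$ and additivity on products give the general case.
\end{proof}

If $T$ is a chart of $A$, then any element of $T$ is carried into $A$ by multiplication, on either side, by a high power of $x_1\cdots x_n$. So $T$ is an Ore localization of $A$, and all the charts of $A$ are subalgebras of $\Frac A$. Their intersection is taken there.

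\begin{lemma}\label{charts}
If $A$ is simple, or if $A$ has an admissible chart, then every chart of $A$ is admissible.
\end{lemma}

\begin{proof}
The half-space condition says that there is no $v\neq0$ with $\deg_v\leq0$ on $A$.

Let $A$ be simple with chart $T$. Every nonzero ideal of $T$ meets $A$ nontrivially, so $T$ is simple. If $\deg_v\leq 0$ on $A$ and $v\neq0$, then $\{a\in A:\deg_va<0\}$ is a proper ideal containing some $x_i$, which is impossible.

Now let $T$ be an admissible chart and $T'$ any chart. Since $T$ is simple, the centre of $\Frac A$ is that of $T$, namely $\Bbbk$. Hence $T'$ is simple. Apply Lemma \ref{degree} to $X_i=x_i\in T'$. If $0\neq v\in V'$, then $\deg_v=\deg_{f(v)}$ on $\Frac A$. So $f(v)\neq0$, and this degree takes a positive value on $A$.
\end{proof}

\begin{definition}\label{solv}
An algebra is \emph{of solvable type} if it has generators $a_1,\ldots,a_s$, with positive integer weights $d_1,\ldots,d_s$, such that for all $i<j$ there is $\lambda_{ij}\in\Bbbk^*$ for which $a_ja_i-\lambda_{ij}a_ia_j$ is a linear combination of words of weight less than $d_i+d_j$.
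\end{definition}

The ordered monomials in the generators span such an algebra, but we do not require them to be independent. Thus the class is closed under quotients. Its members are noetherian, since the associated graded algebra is a quotient of a quantum affine space.

We shall use the following two published results.

\begin{theorem}[{A case of the generalized stability theorem, \cite[Theorem 1.1]{Kuhlmann}}]\label{stability}
Let $K'=\F(z_1,\ldots,z_n)$ carry a valuation, trivial on the field $\F$, for which the values of the $z_i$ are linearly independent over $\Q$. For every finite extension $K/K'$, the degree $[K:K']$ is the sum, over all extensions of the valuation to $K$, of the ramification index times the residue degree.
\end{theorem}

\begin{theorem}[{\cite[Proposition 13.9.11]{MR}}]\label{trace}
Let $B$ be a finitely generated noetherian prime PI algebra over a field. Let $C$ be the algebra generated by the centre of $B$ and the coefficients of the reduced characteristic polynomials of the elements of $B$. Then $C$ is a finitely generated algebra, and the trace ring $CB$ is a finitely generated right $B$-module.
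\end{theorem}

\section{Inversion of Endomorphisms}

This section contains the core of the argument. It needs no finiteness assumption on $A$.

\begin{theorem}\label{core}
Let $T$ be an admissible chart of $A$, and let $\psi$ be an injective endomorphism of $A$, extended to $D=\Frac A$. Then $A\subseteq\psi(T)$. In other words, $\psi$ is an automorphism of $D$ and $\psi^{-1}(A)\subseteq T$.
\end{theorem}

The proof is divided into five steps. We may assume $n\geq1$. We put $X_i=\psi(x_i)\in T$ and use the notation of Lemma \ref{degree} with $T'=T$.

\subsection{Step 1}

\textit{We show that $f:V\to V$ is surjective and that every generic point has exactly one preimage.}
\medskip

Each $g=g_\tau$ preserves all the forms in $\mathcal W$. We first recover Richard's result that $g\in GL_n(\Z)$. Let $gu=\lambda u$ with $0\neq u\in\mathbb C^n$, and choose $\omega\in\mathcal W$ with $\omega(u,\cdot)\neq0$. Then $\omega(u,g\,\cdot)=\lambda^{-1}\omega(u,\cdot)$, so $\lambda^{-1}$ is also an eigenvalue of $g$. The eigenvalues of $g$ are thus algebraic units, and $\det g=\pm1$.

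Let $\tau,\tau'$ be chambers adjacent along a hyperplane $m^\perp$. By the continuity of $f$, the map $g_{\tau'}g_\tau^{-1}$ has the form $u\mapsto u+\nu(u)m$ for a linear form $\nu$. It preserves each $\omega\in\mathcal W$, which means that $\nu(u)\omega(m,u')=\nu(u')\omega(m,u)$ for all $u,u'$. Hence, for \emph{every} $\omega\in\mathcal W$ with $\omega(m,\cdot)\neq0$, there is $c\in\R$ such that
\begin{equation}\label{transv}
g_{\tau'}g_\tau^{-1}(u)=u+c\,\omega(m,u)\,m.
\end{equation}
At least one such $\omega$ exists.

Let $v_0\in V$, let $L$ be the intersection of the hyperplanes of the arrangement which contain $v_0$, and put $\Pi=L^\perp\subseteq M_\R$. We claim that $f$ is a local homeomorphism at $v_0$ if $\dim\Pi\leq2$.

Consider the chambers whose closures contain $v_0$. Fix one of them, $\tau_0$, and put $s_\tau=g_\tau g_{\tau_0}^{-1}$. Each $s_\tau$ is a product of maps (\ref{transv}) with $m\in\Pi$. Near $v_0$ we have $f=g_{\tau_0}^t\circ\Phi$, where $\Phi:V\to V$ is the continuous map equal to $s_\tau^t$ on $\tau+L$. We have $\Phi(v+l)=\Phi(v)+l$ for $l\in L$. It therefore suffices to show that the induced map $\overline\Phi$ of $V/L=\Pi^*$ is a homeomorphism. If all the forms in $\mathcal W$ vanish on $\Pi\times\Pi$, then each $s_\tau$ fixes $\Pi$ pointwise and $\overline\Phi$ is the identity.

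Otherwise $\dim\Pi=2$ and $M_\R=\Pi\oplus\Pi^\omega$ for some $\omega\in\mathcal W$, where $\Pi^\omega$ is the orthogonal of $\Pi$ for $\omega$. Using this $\omega$ in (\ref{transv}), we see that each $s_\tau$ fixes $\Pi^\omega$ pointwise and has determinant $1$ on $\Pi$. Thus $\overline\Phi$ preserves orientation on each sector, and induces a covering map of the circle of rays in $\Pi^*$. Choose $i$ such that $g_{\tau_0}e_i=p+p'$ with $0\neq p\in\Pi$ and $p'\in\Pi^\omega$. Then $s_\tau p=g_\tau e_i-p'$, so near $v_0$ we have
$$\langle\Phi(v),p\rangle=\deg_vX_i-\langle v,p'\rangle.$$
The right hand side is convex. By homogeneity, $\xi\mapsto\langle\overline\Phi(\xi),p\rangle$ is convex on all of $\Pi^*$. The preimage of the open half-circle $\langle\cdot,p\rangle<0$ is therefore connected. So the covering has one sheet, and the claim follows.

Let $\Sigma$ be the union of the subspaces $g_\tau^t(L)$, where $\tau$ runs over all chambers and $L$ over the intersections of hyperplanes of the arrangement which have codimension at least $3$. Then $Y=V\setminus\Sigma$ is connected and simply connected. The set $f^{-1}(Y)$ is connected, since its complement lies in a finite union of subspaces of codimension at least $3$. The map $f$ is proper because all $g_\tau$ are invertible. So $f^{-1}(Y)\to Y$ is a proper local homeomorphism, hence a covering, hence a homeomorphism. The image of $f$ is closed and contains $Y$, so it is $V$. Finally $Y$ contains all generic points, since $\Sigma$ is a union of proper rational subspaces.

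\subsection{Step 2}

\textit{We reduce $\psi$ to finite fields, and show that it preserves the centre and has bounded degree there.}
\medskip

We first fix some data over $\Bbbk$. Choose an integer $c_0\geq1$ with $\Supp X_i\subseteq[-c_0,c_0]^n$ for all $i$, and put $d_0=(2nc_0)^n$. For each $i$, the $(N+1)^{n+1}$ elements $x_i^jX^m$ with $0\leq j,m_1,\ldots,m_n\leq N$ lie in a space of dimension $O(N^n)$. So we may fix a nontrivial relation
\begin{equation}\label{rel}
\sum_{(j,m)\in I_i}c_{i,j,m}\,x_i^jX^m=0,
\end{equation}
where $I_i\subset\N\times\N^n$ is finite and nonempty and all $c_{i,j,m}\in\Bbbk^*$. Let $\mathcal B$ be the finite set of rational matrices $\beta$ such that, for every $i$,
$$\beta e_i=\frac{m'-m}{j-j'}\quad\text{for some }(j,m),(j',m')\in I_i\text{ with }j\neq j'.$$
Choose $\ell\geq1$ such that all the matrices $\ell\beta$ are integral, and put
$$\gamma_{ij}(\beta)=\chi(\ell e_i,\ell e_j)\,\chi(\ell\beta e_i,\ell\beta e_j)^{-1}.$$
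By admissibility and the compactness of the unit sphere, there is a finite set $\mathcal G\subset A\setminus\{0\}$ with $\max_{a\in\mathcal G}\deg_va>0$ for all $v\neq0$.

Let $R$ be a finitely generated subring of $\Bbbk$ containing the following elements as units:
\begin{itemize}
\item the $q_{ij}$ and the $c_{i,j,m}$;
\item the nonzero coefficients of the $X_i$ and of the elements of $\mathcal G$;
\item those elements $\gamma_{ij}(\beta)^r-1$, for $\beta\in\mathcal B$ and $1\leq r\leq d_0$, which are nonzero.
\end{itemize}
Let $T_R$ be the $R$-span of the monomials. A \emph{model} consists of such a ring $R$ and a $\psi$-stable $R$-subalgebra $A_R$ of $A\cap T_R$ which contains $\mathcal G$ and the $x_i$.

We may always take $A_R=A\cap T_R$. Indeed, if $a\in A\cap T_R$ and $w\in\N^n$ is large, then $X^w\psi(a)=\psi(x^wa)\in T_R$. For a generic degree, the leading coefficient of $X^w$ is a unit of $R$. If $\psi(a)$ had a coefficient outside $R$, its highest such term would produce a coefficient of $X^w\psi(a)$ outside $R$.

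Until the end of Step 4, fix a model and a maximal ideal $\m$ of $R$. The field $\F=R/\m$ is finite. Let $\bar T=T_R/\m T_R$ and $\bar D=\Frac\bar T$, and let $\bar A$ be the image of $A_R$ in $\bar T$. The elements $\bar X_i$ have the same supports as the $X_i$, so they give the same injective maps $g_\tau$. As in Lemma \ref{degree}, we obtain an endomorphism $\bar\psi$ of $\bar D$ with $\bar\psi(x_i)=\bar X_i$ which satisfies (\ref{degf}) with the same $f$. Multiplying by a large monomial shows that $\bar\psi(\bar b)=\overline{\psi(b)}$ whenever $b$ and $\psi(b)$ lie in $T_R$. In particular $\bar\psi(\bar A)\subseteq\bar A$.

Let $M_0$ be the radical of the reduced bicharacter $\bar\chi$. It contains $(|\F|-1)M$, so $\rho=[M:M_0]$ is finite and invertible in $\F$. The centre of $\bar T$ is $Z=\F[z_1^{\pm1},\ldots,z_n^{\pm1}]$, where the $z_i$ are the monomials attached to a basis of $M_0$. The centre of $\bar D$ is $K=\Frac Z$, and $\dim_K\bar D=\rho$.

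As $m$ runs through representatives of $M/M_0$, the $\bar X^m$ are joint eigenvectors for conjugation by the $\bar X_i$, with distinct characters. They therefore form a $K$-basis of $\bar D$. It follows that $\bar X^m$ is central for $m\in M_0$, so that
$$K':=\bar\psi(K)\subseteq K.$$
It also follows that, if $b_1,\ldots,b_d\in Z$ are independent over $K'$, then the elements $b_j\bar X^m$ with $1\leq j\leq d$ and $m\in M$ are independent over $\F$. Counting those with $m\in[0,N]^n$ gives $d(N+1)^n\leq(2nc_0N+O(1))^n$.

\medskip
\textit{Thus $\bar\psi$ preserves $K$, we have $\bar D=K\bar\psi(\bar D)$, and $[K:K']\leq d_0$.}

\subsection{Step 3}

\textit{We show that $K'=K$, so that $\bar\psi$ is an automorphism of $\bar D$.}
\medskip

Fix a generic $v'\in V$ and define an absolute value on $K'$ by $|\bar\psi(b)|=\exp(\deg_{v'}b)$. Consider any extension $|\cdot|$ of it to $K$. We shall show that this extension is unique.

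Let $\mathsf L_u$ be left multiplication by $x^u$ on $\bar D$, and let $\mathsf R_m$ be right multiplication by $\bar X^m$. Together with $K^*$ they generate a group $G$ of $K$-linear operators, and $G/K^*$ is finite. For $g\in G$ put $|g|=|\det g|^{1/\rho}$. This is a character of $G$ extending the absolute value on $K^*$, and it is trivial on $\F^*$. Hence
$$|\mathsf L_u|=\exp\langle v,u\rangle\ \text{ for some }v\in V,\qquad\text{and}\qquad |\mathsf R_m|=\exp\langle v',m\rangle.$$
Let $\|\cdot\|_0$ be the maximum norm for some $K$-basis of $\bar D$, and put $\|\xi\|=\max_{g\in G/K^*}\|g\xi\|_0/|g|$. This is an ultrametric norm on the vector space $\bar D$, and $\|g\xi\|=|g|\,\|\xi\|$ for $g\in G$. We rescale it so that $\|1\|=1$.

In the reduction of (\ref{rel}), the term indexed by $(j,m)$ has norm $\exp(jv_i+\langle v',m\rangle)$. Two different terms must have the same norm. Since $v'$ is generic, they have different values of $j$. As this holds for every $i$, we get $v=\beta^tv'$ for some $\beta\in\mathcal B$.

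We next prove that $\beta$ is invertible. The operators $\mathsf S_i=\mathsf L_{\ell e_i}\mathsf R_{\ell\beta e_i}^{-1}$ are isometries, and
\begin{equation}\label{SS}
\mathsf S_i\mathsf S_j=\overline{\gamma_{ij}(\beta)}\,\mathsf S_j\mathsf S_i.
\end{equation}
They act invertibly on $W=\{\xi:\|\xi\|\leq1\}/\{\xi:\|\xi\|<1\}$, which is a nonzero vector space over the residue field of $K$. The value group $|K'^*|$ has index $\rho$ in $\exp\langle v',M\rangle$ and index at most $d_0$ in $|K^*|$. So we can find $m_1,\ldots,m_k\in M$, with $k\geq\rho/d_0$, such that the numbers $|\mathsf R_{m_j}|$ are distinct modulo $|K^*|$. If $\xi_1,\ldots,\xi_r$ lift independent elements of $W$, then a nonzero $K$-linear combination of them has norm in $|K^*|$. Hence the $rk$ elements $\mathsf R_{m_j}\xi_i$ are independent over $K$, and $rk\leq\rho$. Therefore $r:=\dim W\leq d_0$.

Taking determinants on $W$ in (\ref{SS}) gives $\gamma_{ij}(\beta)^r-1\in\m$. By the choice of $R$, we have $\gamma_{ij}(\beta)^r=1$ in $\Bbbk$. So $\beta$ preserves all the forms in $\mathcal W$, and is invertible.

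Consequently $v=\beta^tv'$ is generic. Distinct monomials of $Z$ then have distinct absolute values, so $|b|=\exp(\deg_vb)$ for all $b\in K$. Restricting to $K'$ and using (\ref{degf}) gives $f(v)=v'$. By Step 1 this determines $v$, so the extension is unique. Its residue field is $\F$. If $\tau$ is the chamber containing $v$, then $g_\tau\in GL_n(\Z)$ preserves $\bar\chi$, so $g_\tau M_0=M_0$ and $\langle v',M_0\rangle=\langle v,M_0\rangle$. Thus the residue degree and the ramification index are both $1$, and Theorem \ref{stability} gives $K=K'$.

\medskip
\textit{Thus $\bar\psi$ is an automorphism of $\bar D$. We write $\theta$ for its restriction to $K$.}

\subsection{Step 4}

\textit{Let $C$ be the $\F$-algebra generated by the coefficients of the reduced characteristic polynomials of the elements of $\bar A$. We show that, for every finitely generated normal $\F$-algebra $S$ with $C\subseteq S\subseteq K$,}
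\begin{equation}\label{bound}
\bar\psi^{-k}(\bar A)\subseteq\sum_{u\in E_0}S\,(x^u)^{-1}\qquad(k\geq0),
\end{equation}
\textit{where $E_0\subset\N^n$ is a set of representatives of $M/M_0$.}
\medskip

We have $\theta(C)\subseteq C$. Also $C\subseteq Z$, because $\bar T$ is finite over the normal domain $Z$. The reduced trace $\trd(x^u)$ equals $\sqrt\rho\,x^u$ if $u\in M_0$ and is zero otherwise; here the integer $\sqrt\rho$ is invertible in $\F$. In particular $C$ contains the centre of $\bar A$, and $\Frac C=K$. If $a\in\mathcal G$ and $u$ is a vertex of the convex hull of $\Supp a$, then $\rho u$ lies in the support of $\trd(\bar a^\rho)\in C$. Hence, for any fixed norm on $V$, there is $\varepsilon>0$ with
\begin{equation}\label{growth}
\max_{a\in\mathcal G}\deg_v\trd(\bar a^\rho)\geq\varepsilon\|v\|\qquad(v\in V).
\end{equation}

\begin{lemma}\label{volume}
Let $\Omega=\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_n}{z_n}$. Then $\theta(\Omega)=J\Omega$ with $J\in\F^*$.
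\end{lemma}

\begin{proof}
Put $\zeta_i=\theta(z_i)$, so that $J=\det\big(\zeta_i^{-1}z_j\,\partial\zeta_i/\partial z_j\big)$. This is nonzero because $\theta$ is an automorphism, and $\deg_vJ\leq0$ for all $v$. So it suffices to prove that $J\in Z$.

Suppose that $J$ has a pole along a prime divisor $\pi=0$ of $\Spec Z$. A change of basis of $M_0$ changes $\Omega$ only by a sign, so we may assume that $\ord_\pi\zeta_i=0$ for $i\geq2$. Put $e=\ord_\pi\zeta_1$. Up to a form which is regular along the divisor,
$$\theta(\Omega)=e\,\frac{d\pi}{\pi}\wedge\frac{d\zeta_2}{\zeta_2}\wedge\cdots\wedge\frac{d\zeta_n}{\zeta_n}.$$
Hence $e\neq0$, and $(\pi,\zeta_2,\ldots,\zeta_n)$ is \'etale at the generic point of the divisor. The restrictions of $\zeta_2,\ldots,\zeta_n$ to the divisor are therefore algebraically independent. It follows that $-\ord_\pi\circ\,\theta=\deg_{v'}$ on $K$, where $\deg_{v'}z_1=-e$ and $\deg_{v'}z_i=0$ for $i\geq2$. By Step 1 we have $v'=f(v)$ for some $v$. Then (\ref{degf}) gives $-\ord_\pi=\deg_v$ on $\theta(K)=K$. But $\ord_\pi$ vanishes on monomials, so $v=0$, contradicting $\ord_\pi\pi=1$.
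\end{proof}

Let $\F'$ be a finite extension of $\F$, with $Q$ elements. Put $F=\F'((t))$ and $\mathcal O=\F'[[t]]$, with $|t|=Q^{-1}$. The measure $\mu=|\Omega|$ is a Haar measure on $(F^*)^n$, and proper Zariski closed subsets have measure zero. Consider the closed set
$$\mathcal K=\{P\in(F^*)^n: |c(P)|\leq1\text{ for all }c\in C\}.$$

\begin{lemma}\label{finite}
The measure $\mu(\mathcal K)$ is finite.
\end{lemma}

\begin{proof}
We use a standard sublevel estimate. Let $0\neq p\in F[y_1,\ldots,y_n]$ have degree at most $\Delta\geq1$ in each variable, and let $\|p\|$ be the largest absolute value of its coefficients. For the additive Haar measure giving $\mathcal O^n$ volume $1$, and for $0<\eta<1$,
\begin{equation}\label{sublevel}
\mathrm{vol}\{y\in\mathcal O^n:|p(y)|\leq\eta^n\|p\|\}\leq n\Delta\,\eta^{1/\Delta}.
\end{equation}
For $n=1$, write $p=c\prod_i(\alpha_iy-\alpha_i')$ over an algebraic closure, with $\max(|\alpha_i|,|\alpha_i'|)=1$ and $|c|=\|p\|$. At a point of the set in (\ref{sublevel}), one of the factors has absolute value at most $\eta^{1/\Delta}$. This forces $|\alpha_i|=1$ and confines $y$ to a ball of radius $\eta^{1/\Delta}$. For $n>1$, apply the inductive hypothesis to a coefficient of $p$ with respect to $y_n$ which has norm $\|p\|$, and then use the case $n=1$ and Fubini's theorem.

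Now $(F^*)^n$ is the union over $\nu\in\Z^n$ of the sets $\{(t^{-\nu_i}y_i)_i: y\in(\mathcal O^*)^n\}$, and on each of them $\mu$ is the additive measure in $y$. By (\ref{growth}), with a suitable norm on the vectors $\nu$, one of the finitely many elements $\trd(\bar a^\rho)$ restricts there to a Laurent polynomial in $y$ of norm at least $Q^{\varepsilon\|\nu\|}$. After multiplication by a monomial in $y$, it is a polynomial with degrees bounded by some $\Delta$ independent of $\nu$. By (\ref{sublevel}), for $\nu\neq0$ the corresponding part of $\mathcal K$ has measure at most $n\Delta\,Q^{-\varepsilon\|\nu\|/(n\Delta)}$. These bounds are summable.
\end{proof}

The birational map $\Theta:P\mapsto(\theta(z_i)(P))_i$ is a bijection between two subsets of $(F^*)^n$ whose complements have measure zero. It preserves $\mu$, by Lemma \ref{volume} and the change of variables formula \cite[Section 7.4]{Igusa}. Since $c(\Theta P)=\theta(c)(P)$ and $\theta(C)\subseteq C$, it maps almost all of $\mathcal K$ into $\mathcal K$. By Lemma \ref{finite}, $\Theta(\mathcal K)=\mathcal K$ up to a set of measure zero. Therefore
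\begin{equation}\label{ae}
|\theta^{-k}(c)|\leq1\ \text{ almost everywhere on }\mathcal K,\qquad\text{for each }c\in C\text{ and }k\geq0.
\end{equation}

Suppose that $c'=\theta^{-k}(c)\notin S$ for some $c\in C$. As $S$ is normal, $c'$ has a pole along a prime divisor of $\Spec S$. On this divisor choose a closed point at which $\Spec S$ is smooth and at which $1/c'$ is regular and vanishes. Take $\F'$ to be its residue field. By Hensel's lemma, the $\mathcal O$-points of $\Spec S$ lifting this point form an $n$-dimensional polydisc. On it we have $|c'|>1$, while all elements of $C$ have absolute value at most $1$. Now $\Spec S$ and $\Spec Z$ are birational. So, after removing a proper Zariski closed subset, we obtain a nonempty open subset of $(F^*)^n$ which lies in $\mathcal K$ and on which $|c'|>1$. This contradicts (\ref{ae}). Hence $\theta^{-k}(C)\subseteq S$.

Finally, checking on monomials shows that every $b\in\bar D$ satisfies
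$$b=\frac1{\sqrt\rho}\sum_{u\in E_0}\trd(bx^u)\,(x^u)^{-1}.$$
The ring $\bar\psi^{-k}(\bar A)$ contains $\bar A$. So if $b$ lies in it, then so does $bx^u$, and $\trd(bx^u)\in\theta^{-k}(C)\subseteq S$.

\medskip
\textit{This proves (\ref{bound}). Taking $S=Z$, we obtain $\bar\psi^{-1}(\bar A)\subseteq\bar T$.}

\subsection{Step 5}

\textit{We return to the field $\Bbbk$.}
\medskip

Suppose that $a\in A$ does not lie in $\psi(T)$. By Step 1, choose $v_i^\pm\in V$ with $f(v_i^\pm)=\pm e_i$. The set
$$E=\{u\in M:\ \pm u_i\leq\deg_{v_i^\pm}a\ \text{ for all }i\text{ and both signs}\}$$
is finite. Choose $w\in\N^n$ with $w+E\subseteq\N^n$. The elements $X^wa$ and $X^{w+u}$, for $u\in E$, lie in $T$ and are linearly independent over $\Bbbk$. Choose a model with $a\in A_R=A\cap T_R$ in which a nonzero maximal minor of their coefficient matrix is a unit. Their reductions modulo a maximal ideal are then independent over $\F$.

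By Step 4, however, $\bar a=\bar\psi(b)$ for some $b\in\bar T$. By (\ref{degf}),
$$\deg_{\pm e_i}b=\deg_{v_i^\pm}\bar a\leq\deg_{v_i^\pm}a,$$
so $\Supp b\subseteq E$. Thus $\bar X^w\bar a$ is a linear combination of the $\bar X^{w+u}$ with $u\in E$, a contradiction.

\medskip
\textit{The proof of Theorem \ref{core} is complete.}

\section{Quantum Dixmier Analogues}

\subsection{The general theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi$ be an injective endomorphism of $A$. By Lemma \ref{charts} and Theorem \ref{core}, $\psi^{-1}(A)$ lies in every chart of $A$. This proves the theorem when $A$ is the intersection of its charts.

Suppose now that $A$ is of solvable type, with generators $a_1,\ldots,a_s$. Fix a chart $T$ and put $b_i=\psi^{-1}(a_i)\in T$. We must show that $b_i\in A$. Let $A_R$ be the $R$-algebra generated by the $a_i$. For all sufficiently large $R$, this is a model, the $b_i$ lie in $T_R$, and the relations of Definition \ref{solv} are defined over $R$ with $\lambda_{ij}\in R^*$. In particular $A_R$ is noetherian.

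We first arrange that $T_R/A_R$ is a free $R$-module, by the usual generic freeness argument. Put $x=x_1\cdots x_n$. Order the monomials $a^\nu=a_1^{\nu_1}\cdots a_s^{\nu_s}$ by weight and then lexicographically, and set
$$\mathfrak a_\nu=\Big\{r\in R: ra^\nu\in xA_R+\sum_{\nu'<\nu}Ra^{\nu'}\Big\}.$$
Then $A_R/xA_R$ has an exhaustive ascending filtration with factors $R/\mathfrak a_\nu$. Right multiplication by $a_i$ shows that $\mathfrak a_\nu\subseteq\mathfrak a_{\nu+e_i}$. By Dickson's lemma, some nonzero element of $R$ lies in all the nonzero $\mathfrak a_\nu$. After we invert it, $A_R/xA_R$ is free. Since $T_R=\bigcup_kx^{-k}A_R$, with successive quotients isomorphic to $A_R/xA_R$, the module $T_R/A_R$ is also free.

Let $\m$ be any maximal ideal of $R$. The algebra $\bar A$ is a finitely generated noetherian PI domain. By Theorem \ref{trace}, the algebra $C$ of Step 4 is finitely generated, and $C\bar A$ is a finitely generated right $\bar A$-module. The normalization $S$ of $C$ is finite over $C$, so $S\bar A$ is also a finitely generated right $\bar A$-module. By (\ref{bound}), the chain of right $\bar A$-modules
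$$\bar A\subseteq\bar\psi^{-1}(\bar A)\subseteq\bar\psi^{-2}(\bar A)\subseteq\cdots$$
lies in the noetherian module $\sum_{u\in E_0}(x^u)^{-1}S\bar A$. It therefore stabilizes, and applying a power of $\bar\psi$ gives $\bar\psi^{-1}(\bar A)=\bar A$. In particular $\bar b_i=\bar\psi^{-1}(\bar a_i)\in\bar A$.

So the class of $b_i$ in the free module $T_R/A_R$ vanishes modulo every maximal ideal of $R$. A finitely generated domain over $\Z$ has zero Jacobson radical. Hence $b_i\in A_R$.
\end{proof}

\begin{example}
None of the three hypotheses of Theorem \ref{main} can simply be omitted. Let $q$ not be a root of unity.
\begin{enumerate}
\item The map $z\mapsto z^2$ of $\Bbbk[z^{\pm1}]$ shows that we need $T$ to be simple.
\item Let $B=\Bbbk_q[x_1,x_2]$, with quantum torus $T_2$. The automorphism $\phi$ of $T_2$ given by $x_1\mapsto x_1$, $x_2\mapsto x_1x_2$ maps $B$ properly into itself. So we need the half-space condition.
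\item Let $A_0=A((h-1)(h-q),q)$, and let $I$ be the kernel of its character $h\mapsto1$, $x,y\mapsto0$. The algebra $A=A_0\otimes B+I\otimes T_2$ has an admissible chart with variables $h,x,x_1,x_2$. The map $\mathrm{id}\otimes\phi$ restricts to an injective endomorphism of $A$, which is not surjective because it induces $\phi$ on $A/(I\otimes T_2)\simeq B$. So an admissible chart alone is not enough.
\end{enumerate}
\end{example}

\subsection{Quantum nilpotent algebras}

A \emph{quantum nilpotent algebra}, or CGL extension, is an iterated Ore extension
$$U=\Bbbk[t_1][t_2;\sigma_2,\delta_2]\cdots[t_N;\sigma_N,\delta_N]$$
with a rational action of a torus $H$ by automorphisms, subject to the following conditions. The $t_j$ are $H$-eigenvectors and the $\delta_j$ are locally nilpotent. For each $j$ there is $\eta_j\in H$ which acts as $\sigma_j$ on the subalgebra $U_{j-1}$ generated by $t_1,\ldots,t_{j-1}$, and for which $\eta_j(t_j)=\lambda_jt_j$ with $\lambda_j$ not a root of unity.

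Write $\sigma_j(t_i)=\lambda_{ij}t_i$ for $i<j$, and let $\Gamma$ be the subgroup of $\Bbbk^*$ generated by the $\lambda_{ij}$. The algebra is \emph{torsion-free} if $\Gamma$ is torsion-free. This includes the \emph{uniparameter} case, in which all $\lambda_{ij}$ are powers of one element that is not a root of unity. The algebras $U_q^+(\mathfrak g)$ are examples (see \cite[Chapter 9]{GY}). We use the fact that, for any prime ideal $P$ of a quantum nilpotent algebra, the $H$-prime ideal $\bigcap_{\eta\in H}\eta(P)$ is completely prime \cite[Proposition 4.2]{GL}.

The next lemma is a variant of Cauchon's deleting derivations \cite{Cauchon}. For quantum Schubert cells, explicit charts were constructed by Lenagan and Yakimov \cite{LY}. We include a proof in the generality we need.

\begin{lemma}\label{cglchart}
Let $J$ be an $H$-stable completely prime ideal of $U$. Then $U/J$ has a chart whose variables are $H$-eigenvectors and whose bicharacter takes values in $\Gamma$.
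\end{lemma}

\begin{proof}
We prove this for $B_j=U_j/(J\cap U_j)$ by induction, starting with $B_0=\Bbbk$. Let $T$ be such a chart of $B_{j-1}$, and drop the index $j$ from $t_j,\sigma_j,\delta_j,\eta_j,\lambda_j$. The ideal $J\cap U_{j-1}$ is stable under $\sigma$ and $\delta$, so these maps pass to $B_{j-1}$ and extend to $T$. Localizing the surjection $B_{j-1}[t;\sigma,\delta]\to B_j$ at the monomials gives an $H$-stable ideal $I$ of $T[t;\sigma,\delta]$ whose quotient is a domain containing $B_j$ and $T$.

Write $\sigma(x^u)=s(u)x^u$ and $\delta(x^u)=\sum_mc_m(u)x^mx^u$. The Leibniz rule gives
$$c_m(u+u')=c_m(u)+s(u)\chi(u,m)c_m(u').$$
So $c_m$ is determined by the $c_m(e_i)$, and only finitely many $c_m$ are nonzero. If $c_m\neq0$, then $x^m$ has the same $H$-weight as $t$, so $s(m)=\lambda$. Comparing $c_m(u+m)$ with $c_m(m+u)$ gives
$$(1-\lambda)c_m(u)=\big(1-s(u)\chi(u,m)\big)c_m(m).$$
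Hence $\delta(b)=cb-\sigma(b)c$ for $c=(1-\lambda)^{-1}\sum_mc_m(m)x^m$. The element $t'=t-c$ is an $H$-eigenvector of the same weight as $t$, and $T[t;\sigma,\delta]=T[t';\sigma]$.

If $t'\in I$, then $T$ is a chart of $B_j$. Otherwise we claim that $I=0$. If not, take $0\neq b=\sum_rb_rt'^r\in I$ with the fewest terms, and choose $k$ with $b_k\neq0$. The element
$$\eta(b)t'-\lambda^kt'b=\sum_r(\lambda^r-\lambda^k)\sigma(b_r)t'^{r+1}$$
of $I$ has fewer terms, so it is zero. Thus $b=b_kt'^k$, which is impossible since the quotient by $I$ is a domain. So $I=0$, and $T[t'^{\pm1};\sigma]$ is a chart of $B_j$, with new variable $x^wt'\in B_j$ for large $w$. Its bicharacter takes values in $\Gamma$, because the eigenvalues of $\sigma$ on $B_{j-1}$ lie in $\Gamma$.
\end{proof}

\begin{lemma}\label{basis}
If $n\geq2$, a submonoid $\mathsf P$ of $\Z^n$ which generates $\Z^n$ as a group contains a basis of $\Z^n$.
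\end{lemma}

\begin{proof}
Call $w$ deep if $w$ and all $w\pm e_i$ lie in $\mathsf P$. Writing each $e_i$ as a difference of elements of $\mathsf P$ and adding up those elements gives a deep element. If $w$ is deep and $u\in\Z^n$, then $u+kw$ is deep for large $k$. Choose a deep $w$ and a basis $u_1,\ldots,u_n$ with $w\in\Z u_1$. Make $u_2$ deep by adding a multiple of $w$. Then add large multiples of the new $u_2$ to the other basis vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qna}]
Let $A=U/P$ be simple. Put $J=\bigcap_{\eta\in H}\eta(P)$, and let $T$ be the chart of $U/J$ given by Lemma \ref{cglchart}. The ideal $P/J$ contains no nonzero $H$-eigenvector, and hence no monomial. Since $U/J$ is noetherian, $P/J$ generates a proper ideal of $T$, which lies in a maximal ideal $P'$. As $A$ is simple, it embeds in $T/P'$.

Since $\Gamma$ is torsion-free, the radical of $\chi$ is a direct summand of $M$. So $T$ is the tensor product of its centre with a simple quantum torus $T_1$. It follows that $T/P'=\Bbbk'\otimes T_1$ for a finite field extension $\Bbbk'$ of $\Bbbk$. For $c\in\Bbbk'$, the set $\{a\in A:ca\in A\}$ is a nonzero ideal of $A$, so $\Bbbk'\subseteq A$. If $T_1$ has rank $0$, then $A=\Bbbk'$ and the result is clear. Otherwise $T_1$ has rank at least $2$. The variables of $T$ map to scalar multiples of monomials of $T_1$, whose exponents generate the exponent lattice. By Lemma \ref{basis}, after a monomial change of variables, $\Bbbk'\otimes T_1$ is a chart of the $\Bbbk'$-algebra $A$. It is admissible by Lemma \ref{charts}.

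Choose the weight of each $t_j$ in turn to exceed the weights of the words occurring in the $\delta_j(t_i)$ for $i<j$. This shows that $U$ is of solvable type, and hence so is the $\Bbbk'$-algebra $A$.

Let $\psi$ be an endomorphism of $A$. It is injective because $A$ is simple. An element of $\Bbbk'\otimes T_1$ outside $\Bbbk'$ has positive degree for some $v$, so it is transcendental over $\Bbbk$. Thus $\psi$ restricts to an element of the finite group $\mathrm{Aut}(\Bbbk'/\Bbbk)$. Some positive power of $\psi$ is therefore $\Bbbk'$-linear, and is an automorphism by Theorem \ref{main}. Hence so is $\psi$.
\end{proof}

\subsection{Generalized Weyl algebras and cluster algebras}

The next proposition allows the $x_i$ to commute only up to scalars. It also allows defining polynomials in several variables, a case proposed in \cite[Section 6]{KL2}.

\begin{proposition}\label{higher}
Let $T$ be a simple quantum torus in variables $h_1,\ldots,h_m,x_1,\ldots,x_n$, where the $h_k$ commute. Let $a_1,\ldots,a_n\in\Bbbk[h_1^{\pm1},\ldots,h_m^{\pm1}]$ be nonzero, with $x_ja_i\in\Bbbk^*a_ix_j$ for $i\neq j$. Let $A$ be the subalgebra generated by the $h_k^{\pm1}$, the $x_i$ and the $y_i=a_ix_i^{-1}$. Then every injective endomorphism of $A$ is an automorphism.
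\end{proposition}

\begin{proof}
Suppose that $\deg_v\leq0$ on $A$. Then $\deg_vh_k=0$ for all $k$, so $\deg_vy_i=-\deg_vx_i$, and $v=0$. Thus $T$ is admissible. Any two generators commute up to a scalar, except for the pairs $x_i,y_i$, whose commutator is a Laurent polynomial in the $h_k$. Giving weight $1$ to the $h_k^{\pm1}$ and a large weight to the other generators shows that $A$ is of solvable type. So Theorem \ref{main} applies.
\end{proof}

Suppose that $m=n$, that $x_ih_i=q_ih_ix_i$ with no $q_i$ a root of unity, and that $x_i$ commutes with $h_j$ for $i\neq j$. A monomial commuting with all the $h_i$ involves no $x_i$, and if it also commutes with all the $x_i$ then it is trivial. So $T$ is simple, whatever the commutation scalars between the $x_i$. The choice $a_i=(h_i-1)/(q_i-1)$ gives the simple algebras of \cite{Tang1}. Tang's theorem therefore holds as soon as no $q_i$ is a root of unity.

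\begin{proof}[Proof of Theorem \ref{gwa}]
The algebra $A$ embeds in the quantum torus $T$ on the $h_i$ and $x_i$, with $y_i=a_i(h_i)x_i^{-1}$. We have just seen that $T$ is simple, so the first statement follows from Proposition \ref{higher}.

Suppose that an endomorphism has kernel $I\neq0$. Since $A$ is noetherian and $T$ is simple, $I$ contains a monomial. Since $A/I$ is a domain and the $h_i$ are units, $I$ contains some $x_i$. It then contains $a_i(h_i)$ and $a_i(q_ih_i)$, so these are not coprime.

Conversely, suppose that they have a common root $\alpha\in\Bbbk^*$. Then $h_i\mapsto\alpha$ and $x_i,y_i\mapsto0$, together with the identity on the other factors, defines a non-injective endomorphism.
\end{proof}

We end this section with an application of the second case of Theorem \ref{main}. We use the terminology of Berenstein and Zelevinsky \cite{BZ}, over $\Bbbk=\Q(q^{1/2})$ and with all frozen variables inverted. The quantum upper cluster algebra is the intersection of the quantum tori of all the seeds, and it contains all the cluster variables \cite[Theorem 5.1 and Corollary 5.2]{BZ}. It is therefore the intersection of its charts.

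\begin{proposition}\label{cluster}
Let $A$ be the quantum upper cluster algebra of an acyclic quantum seed whose commutation matrix $\Lambda$ is nonsingular. Then every injective endomorphism of $A$ is an automorphism.
\end{proposition}

\begin{proof}
The torus of the seed is simple because $\Lambda$ is nonsingular. Suppose that $\deg_v\leq0$ on $A$ and $v\neq0$. Then all $v_i\leq0$, with equality for frozen $i$. Let $(b_{ij})$ be the exchange matrix. By acyclicity, there is $j$ such that $v_j<0$, and $v_i=0$ whenever $b_{ij}>0$. The variable obtained by mutation at $j$ has $-e_j+\sum_{b_{ij}>0}b_{ij}e_i$ in its support. Its degree is thus at least $-v_j>0$, a contradiction. So the chart is admissible and Theorem \ref{main} applies.
\end{proof}

\section{A Quantum Tame Generators Theorem}\label{sectame}

Let $A=A_1\otimes\cdots\otimes A_n$, where $A_i=A(a_i,q_i)$, the $q_i\in\Bbbk^*$ are arbitrary and no $a_i$ is a unit. Put $\mathcal L=\Bbbk[h_1^{\pm1},\ldots,h_n^{\pm1}]$. If $u_1,\ldots,u_n$ are units of $\mathcal L$ such that the elements $u_ix_i$ commute with one another, there is an automorphism $\xi_{\mathbf u}$ of $A$ given by
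$$h_i\mapsto h_i,\qquad x_i\mapsto u_ix_i,\qquad y_i\mapsto y_iu_i^{-1}.$$

\begin{definition}
An automorphism of $A$ is \emph{qwa-tame} if it lies in the group generated by the $\xi_{\mathbf u}$ and the automorphisms which permute the subalgebras $A_1,\ldots,A_n$.
\end{definition}

When all the factors equal $A(h^d-1,q)$, this is the definition of \cite{KL2}. As in that article, the proof starts from the units and the grading.

\begin{proof}[Proof of Theorem \ref{tame}]
The algebra $A$ is a $\Z^n$-graded domain with $\deg h_i=0$ and $\deg x_i=-\deg y_i=e_i$. The component $A_{(\mathbf k)}$ is a free $\mathcal L$-module of rank one, generated by a product of powers of the $x_i$ and $y_i$. The ideal $A_{(-\mathbf k)}A_{(\mathbf k)}$ of $\mathcal L$ is generated by a product $p_{\mathbf k}$ which contains, for each $j$, exactly $|k_j|$ factors of the form $a_j(q_j^rh_j)$. The Newton polytope of $p_{\mathbf k}$ is therefore a box, whose dimension is the number of nonzero $k_j$.

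Since $\Z^n$ can be ordered, the factors of a nonzero homogeneous element are homogeneous. In particular all units of $A$ lie in $\mathcal L$. So an automorphism $\psi$ preserves $\mathcal L$ and acts on it by an invertible monomial substitution. Since $\psi(y_i)\psi(x_i)\in\mathcal L$, the elements $\psi(x_i)$ and $\psi(y_i)$ are homogeneous of opposite degrees. As $\psi$ is surjective, there is $g\in GL_n(\Z)$ with $\psi(A_{(\mathbf k)})=A_{(g\mathbf k)}$ for all $\mathbf k$.

Thus $\psi(a_i(h_i))$ is a unit multiple of $p_{ge_i}$. Comparing the dimensions of Newton polytopes gives $ge_i=\pm e_{w(i)}$ for a permutation $w$. Comparing their directions gives $\psi(h_i)\in\Bbbk^*h_{w(i)}^{\pm1}$. Moreover $\psi(x_i)$ generates the $\mathcal L$-module $A_{(ge_i)}$, so there is a unit $u_i$ such that $\psi(u_ix_i)$ is $x_{w(i)}$ or $y_{w(i)}$. These images commute with one another, so $\xi_{\mathbf u}$ is defined.

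In the two cases, $\psi(a_i(h_i))$ is a unit of $\Bbbk[h_{w(i)}^{\pm1}]$ times $y_{w(i)}x_{w(i)}$ or $x_{w(i)}y_{w(i)}$ respectively. So $\psi\xi_{\mathbf u}(y_i)$ is this unit times $y_{w(i)}$ or $x_{w(i)}$ respectively. Hence $\psi\xi_{\mathbf u}(A_i)=A_{w(i)}$ for all $i$, and $\psi$ is qwa-tame.
\end{proof}

\section{Future directions}

Theorem \ref{core} applies to every simple algebra with a chart. We do not know whether the conclusion of Theorem \ref{main} holds for all such algebras, without either of the two additional hypotheses.

We have also not treated quantum nilpotent algebras for which $\Gamma$ has torsion. Their simple quotients need not be domains. Extending Theorem \ref{qna} to them appears to require a version of Step 1 for matrices over a quantum torus, in the spirit of the matrix form of the Dixmier conjecture studied in \cite{KF}.

\begin{thebibliography}{99}

\bibitem{Artamonov} V.A. Artamonov, \emph{Automorphisms of the skew field of rational quantum functions}, Sb. Math. 191 (2000).

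\bibitem{Backelin} E. Backelin, \emph{Endomorphisms of quantized Weyl algebras}, Lett. Math. Phys. 97 (2011), 317--338.

\bibitem{Batyrev} V.V. Batyrev, \emph{Birational Calabi--Yau $n$-folds have equal Betti numbers}, in New Trends in Algebraic Geometry, Cambridge University Press, 1999, 1--11.

\bibitem{BK} A. Belov-Kanel and M. Kontsevich, \emph{The Jacobian conjecture is stably equivalent to the Dixmier conjecture}, Mosc. Math. J. 7 (2007), 209--218.

\bibitem{BZ} A. Berenstein and A. Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. 195 (2005), 405--455.

\bibitem{Cauchon} G. Cauchon, \emph{Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques}, J. Algebra 260 (2003), 476--518.

\bibitem{Dixmier} J. Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France 96 (1968), 209--242.

\bibitem{GL} K.R. Goodearl and E.S. Letzter, \emph{The Dixmier--Moeglin equivalence in quantum coordinate rings and quantized Weyl algebras}, Trans. Amer. Math. Soc. 352 (2000), 1381--1403.

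\bibitem{GY} K.R. Goodearl and M.T. Yakimov, \emph{Quantum cluster algebra structures on quantum nilpotent algebras}, Mem. Amer. Math. Soc. 247 (2017), no. 1169.

\bibitem{Huang} H. Huang, Z. Nazemian, X. Tang, X. Wang, Y. Wang and J.J. Zhang, \emph{Relative Dixmier property for Poisson algebras}, arXiv:2601.18249.

\bibitem{Igusa} J. Igusa, \emph{An Introduction to the Theory of Local Zeta Functions}, AMS/IP Studies in Advanced Mathematics 14, 2000.

\bibitem{KF} A. Kanel-Belov and T. Fedorov, \emph{The generalized Dixmier conjecture and the two-dimensional Jacobian conjecture}, arXiv:2610.33919.

\bibitem{KL1} A.P. Kitchin and S. Launois, \emph{Endomorphisms of quantum generalized Weyl algebras}, arXiv:1311.3907.

\bibitem{KL2} A.P. Kitchin and S. Launois, \emph{On the automorphisms of quantum Weyl algebras}, arXiv:1511.01775.

\bibitem{Kuhlmann} F.-V. Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. 362 (2010), 5697--5727.

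\bibitem{KuhnLowen} D. Kuhn and R. L\"owen, \emph{Piecewise affine bijections of $\R^n$, and the equation $Sx^+-Tx^-=y$}, Linear Algebra Appl. 96 (1987), 109--129.

\bibitem{LO1} S. Launois and I. Oppong, \emph{Derivations of a family of quantum second Weyl algebras}, arXiv:2204.12214.

\bibitem{LO2} S. Launois and I. Oppong, \emph{Is $A_1$ of type $B_2$?}, arXiv:2411.15946.

\bibitem{LY} T.H. Lenagan and M.T. Yakimov, \emph{Prime factors of quantum Schubert cell algebras and clusters for quantum Richardson varieties}, J. Reine Angew. Math. 750 (2019).

\bibitem{MP} J.C. McConnell and J.J. Pettit, \emph{Crossed products and multiplicative analogues of Weyl algebras}, J. London Math. Soc. (2) 38 (1988), 47--55.

\bibitem{MR} J.C. McConnell and J.C. Robson, \emph{Noncommutative Noetherian Rings}, Graduate Studies in Mathematics 30, American Mathematical Society, 2001.

\bibitem{Richard} L. Richard, \emph{Sur les endomorphismes des tores quantiques}, Comm. Algebra 30 (2002).

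\bibitem{Tang1} X. Tang, \emph{Automorphisms for some ``symmetric'' multiparameter quantized Weyl algebras and their localizations}, arXiv:1610.01848.

\bibitem{Tang2} X. Tang, \emph{The automorphism groups for a family of generalized Weyl algebras}, arXiv:1610.04535.

\bibitem{Tsuchimoto} Y. Tsuchimoto, \emph{Endomorphisms of Weyl algebra and $p$-curvatures}, Osaka J. Math. 42 (2005), 435--452.

\bibitem{WY} Y. Wu and M. Yakimov, \emph{Frobenius and ozone automorphism groups of root of unity quantum cluster algebras}, arXiv:2611.11699.

\end{thebibliography}

\end{document}
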